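# Exact ensemble training for temporal credit assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recurrent networks with spike-and-slab synapses can be trained by a mean-field generalization of backpropagation through time. That method relies on a Gaussian approximation, which needs a large fan-in and treats the synapses as redrawn at every step. Here we remove the approximation. In a network with intrinsic noise, the ordinary backpropagated error, multiplied by a local eligibility factor, gives the expected effect of any finite change of any synapse. One forward and one backward pass therefore yield unbiased gradients for all hyper-parameters, at every width and for frozen as well as redrawn synapses. In wide networks with bounded rates, this rule has the same total variance as the biased straight-through rule, up to a vanishing correction. Both properties extend, at the price of seven passes, to noiseless tanh networks with purely Bernoulli synapses. In contrast, symmetric unbiased rules that use only $q$ loss evaluations have relative variance at least $N^2/q-1$ on $N$ neurons at sparsity one half. As a consequence, the number of passes needed to approach stationarity of the true ensemble loss does not grow with the width.

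## I. Introduction

Synapses are unreliable, so it is natural to learn a distribution over recurrent neural networks (RNNs) instead of a single weight matrix. Building on work for feedforward networks [2], Zou, Li and Huang [1] gave each connection a spike-and-slab (SaS) law and derived a generalized backpropagation through time (gBPTT) for its hyper-parameters. As in the local reparameterization trick [3, 4], they replace each synaptic input by a Gaussian with the same mean and variance.

This replacement has two limitations. It fails at small fan-in, where Ref. [1] reverts to deterministic weights. It also uses independent Gaussians at different times, and so does not describe a network that is sampled once and then run. Weight sharing across time is a known obstacle to local reparameterization [5].

The difficulty lies in the spike probability, which governs a discrete variable. For such variables there is in general no exact pathwise derivative [6]. The straight-through estimator and its refinements [7, 8] are cheap but biased. REINFORCE and its leave-one-out, antithetic and bit-flip variants [9–11] are unbiased but noisy in high dimension. Local expectation gradients [12] need one network evaluation per synapse. Control variates that use derivatives [13] reduce the noise, but we know of no bound for them that is uniform in the width of a nonlinear network.

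In this work we obtain zero bias, a constant number of passes and width-independent variance together. Theorem 1 gives an exact one-pass rule for noisy networks, and Theorem 2 and Corollary 3 bound its variance. Theorem 4 covers the noiseless ReLU model of Ref. [1] by using the slabs as the source of noise. Theorem 5 treats networks with no continuous randomness at all. Proposition 7 separates these rules from the loss-based estimators by a factor of order $N^2$.

The closest earlier idea is Chung's unbiased weight maximization [14]. It combines the fundamental theorem of calculus with importance sampling in feedforward networks of stochastic binary *units*. Chung studies its variance experimentally and suggests that the idea could also debias straight-through training. Our one-step factor is the ratio of distribution functions to a density that appears in implicit reparameterization [15]. Our telescoping over time follows the performance-difference lemma and per-decision importance sampling [16], and one of our two traces is that of node perturbation [17]. Theorem 5 uses Richardson extrapolation in a noise amplitude, as in Ref. [18], to build a control variate in the manner of Ref. [13]. What is new is that one unmodified backward pass serves all synapses exactly, even when they are shared across time, together with the variance bounds and the noiseless construction.

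## II. Model and Exact Ensemble Training

We use the RNN of Ref. [1], with $N$ neurons and steps $t=1,\dots,T$:

$$
\begin{aligned}
u^t&=W^ta^t+\nu n^t, & h^t&=(1-\alpha)h^{t-1}+\alpha u^t, & r^t&=\phi(h^t),\\
a^t&=(r^{t-1},x^t), & z^t&=V^tr^t, & L&=\textstyle\sum_t\ell_t(z^t).
\end{aligned}\tag{1}
$$

Here $W^t=(W^t_{\rm rec},W^t_{\rm in})$, $0<\alpha\le1$, and the $n_i^t$ are independent standard Gaussians. In the notation of Ref. [1], $\nu=\sigma\sqrt{2/\alpha}$. We condition on $h^0$ and on the input $x$. The function $\phi$ is Lipschitz and is $C^1$ apart from finitely many kinks. Each $\ell_t$ is smooth, with polynomially bounded derivatives.

A synapse $e=(i,j)$ has hyper-parameters $\theta_e=(m,\pi,\Xi)$. Its law $P_\theta$ is that of

$$
w=s\,(m+\sqrt\Xi\,\zeta),\qquad \mathbb P(s=0)=\pi=1-\mathbb P(s=1),\qquad \zeta\sim\mathcal N(0,1).\tag{2}
$$

Time is divided into consecutive blocks of length at most $T_b$. Weights are constant within a block, and independent across synapses and blocks. Thus $T_b=1$ gives the redrawn ensemble that gBPTT approximates, and a single block gives the frozen ensemble. The objective is the true ensemble loss $J=\mathbb EL$.

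On a sampled network, ordinary BPTT computes $\delta^t=\partial L/\partial u^t$ from $\delta^{T+1}=0$ and

$$
\delta^t=(1-\alpha)\delta^{t+1}+\alpha\,\phi'(h^t)\odot\big[(W_{\rm rec}^{t+1})^{\top}\delta^{t+1}+(V^t)^{\top}\nabla\ell_t(z^t)\big].\tag{3}
$$

Any fixed value may be given to $\phi'$ at a kink. Indeed, a locally Lipschitz $f$ of one variable has $f'=0$ almost everywhere on each level set, so $(\phi\circ f)'=\phi'(f)f'$ almost everywhere.

Let $\nu\ne0$, and fix an input or recurrent synapse $e=(i,j)$ and a step $t$ in block $b$. Write $a=a_j^t$ and $n=n_i^t$, and let $w$ be the weight drawn in this block. The synapse keeps two traces,

$$
A=\frac1\nu\sum_{t'\in b,\ t'<t}a_j^{t'}n_i^{t'},\qquad B=\frac1{\nu^2}\sum_{t'\in b,\ t'<t}(a_j^{t'})^2.\tag{4}
$$

Let $\Phi$ be the standard Gaussian distribution function. The *eligibility factor* of a weight change $d$ is

$$
\mathcal E_e^t(d)=\nu\,e^{dA-d^2B/2}\,\frac{\Phi(n)-\Phi(n-da/\nu)}{\Phi'(n)}
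=d\,a\int_0^1e^{dA_\lambda-d^2B_\lambda/2}\,{\rm d}\lambda,\tag{5}
$$

where $A_\lambda=A+\lambda an/\nu$ and $B_\lambda=B+\lambda^2a^2/\nu^2$. Its ensemble average $\bar{\mathcal E}_e^t(\theta)=\int\mathcal E_e^t(y-w)P_\theta({\rm d}y)$ is found by completing the square:

$$
\bar{\mathcal E}_e^t=\pi\,\mathcal E_e^t(-w)+(1-\pi)\frac{\nu Z}{\Phi'(n)}\left[\Phi(n)-\Phi\!\left(\frac{n-\bar d\,a/\nu}{\sqrt{1+\bar\Xi a^2/\nu^2}}\right)\right].\tag{6}
$$

Here $d_0=m-w$ and

$$
\bar d=\frac{d_0+\Xi A}{1+\Xi B},\qquad \bar\Xi=\frac{\Xi}{1+\Xi B},\qquad Z=\frac1{\sqrt{1+\Xi B}}\exp\frac{2d_0A+\Xi A^2-d_0^2B}{2(1+\Xi B)}.
$$

Finally, let $Q(y)$ be the noise average $\mathbb E_nL$ when synapse $e$ is set to $y$ throughout block $b$ and all other weights keep their drawn values.

**Theorem 1 (exact credit assignment).** *Let $\nu\neq0$. For every $N$, $T$, block structure, realization of the weights and $d\in\mathbb R$,*

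$$
Q(w+d)-Q(w)=\mathbb E_n\sum_{t\in b}\delta_i^t\,\mathcal E_e^t(d).\tag{7}
$$

*Consequently,*

$$
\hat g_e=\sum_{t=1}^T\delta_i^t\,\nabla_\theta\bar{\mathcal E}_e^t(\theta_e)\qquad\text{satisfies}\qquad\mathbb E\hat g_e=\nabla_{\theta_e}J\tag{8}
$$

*for all $m\in\mathbb R$, $\pi\in[0,1]$ and $\Xi\ge0$. The sample is held fixed in $\nabla_\theta$, and derivatives at the boundary are one-sided.*

*Proof.* Regard $a^t$, $\delta^t$ and $n^t=(u^t-W^ta^t)/\nu$ as functions of the path $(u^1,\dots,u^T)$, computed with the drawn weights.

For $t\in b$ and $\lambda\in[0,1]$, define a hybrid network. Its synapse $e$ equals $w+d$ at the steps of $b$ before $t$, equals $w+\lambda d$ at step $t$, and is unchanged at all other steps. For fixed driving noise, its loss $L_{t,\lambda}$ is Lipschitz in $\lambda$. The derivative is $d\,a_j^t\delta_i^t$, computed in the hybrid.

By Eq. (3), $\delta^t$ depends only on the path, the readout weights and the recurrent weights *after* step $t$. The hybrid and the drawn network share these weights. Hence $a_j^t\delta_i^t$ is the same function of the path in both networks.

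The two path laws are products of Gaussian transition densities. Their means differ only at neuron $i$, by $d\,a_j^{t'}$ at the earlier steps $t'$ of $b$ and by $\lambda d\,a_j^t$ at step $t$. The density of the hybrid law relative to the drawn one is therefore $e^{dA_\lambda-d^2B_\lambda/2}$. It follows that

$$
\mathbb E_nL_{t,1}-\mathbb E_nL_{t,0}=\int_0^1\mathbb E_n\big[d\,a_j^t\delta_i^t\,e^{dA_\lambda-d^2B_\lambda/2}\big]{\rm d}\lambda=\mathbb E_n\big[\delta_i^t\mathcal E_e^t(d)\big].
$$

Since $L_{t,1}=L_{t+1,0}$ within the block, the sum over $t\in b$ telescopes to Eq. (7). Equation (8) follows by setting $d=y-w$, integrating against $P_\theta$, differentiating and summing over blocks. Appendix A justifies the interchanges. ∎

Readout synapses need no trace. Changing one of them changes a single component of $z^t$ and does not feed back. Its effect on the sampled loss is explicit, and costs $O(1)$ per step for squared error or cross entropy.

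The whole rule thus takes $O(1)$ operations per synapse and step, as BPTT does. Equation (7) does not use the SaS form, so it also applies to binary or ternary weights. With $d=-w$, it estimates without bias the effect of deleting each synapse, all from the same pass.

## III. Results

We now bound the noise of the exact rule. Choose $\omega>0$ with $m_e^2+\Xi_e\le\omega^2$, and express gradients in the dimensionless coordinates $(m/\omega,\pi,\Xi/\omega^2)$. For $\omega\propto N^{-1/2}$, this is the scaling of the kernel analysis in Ref. [1]. Our benchmark is the *linear rule*

$$
g_e^{\rm lin}=\big(\omega(1-\pi),\,-m,\,0\big)\sum_t\delta_i^ta_j^t.\tag{9}
$$

This is the drift term of gBPTT, evaluated on the sampled network. For $\Xi=0$, its $\pi$ component is the straight-through estimator. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the $L^p$ norm of a random vector. Proofs are given in Appendix B.

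### A. Networks with intrinsic noise

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. If $|a_j^t|\le R$ for all $t$ and $\kappa=\omega R\sqrt{T_b}/|\nu|$, then*

$$
\hat g_e-g_e^{\rm lin}=\omega\sum_t\delta_i^ta_j^t\,\varepsilon_e^t,\qquad\|\varepsilon_e^t\|_p\le Cp^{3/2}\kappa\quad\text{for }1\le p\le c/\kappa.\tag{10}
$$

*For unbounded activity, the bound holds for $\varepsilon_e^t$ multiplied by the indicator of $\max_t|a_j^t|\le R$.*

The correction to each term is small whenever one synapse, over its lifetime, is weak compared with the noise. No stability of the dynamics is assumed. For redrawn synapses, $\kappa$ does not depend on $T$.

To sum over synapses, we call a family of networks *wide* if $T$ and the output dimension are fixed and, for some constant $C_0$:

1. Every recurrent and readout synapse has $m^2+\Xi\le\omega^2=C_0/N$, and the operator norm of $\mathbb EW_{\rm rec}$ is at most $C_0$.
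2. The function $\phi$ is bounded.
3. Each $\ell_t$ is zero, a squared error or a softmax cross entropy, and $\mathbb EL^4\le C_0$.

The hyper-parameters are otherwise arbitrary, so they need not be random or close to an initialization. Gradients without a subscript collect all $N^2$ recurrent synapses. In statements about wide networks, constants may depend on $T$, $C_0$, $\phi$ and the output dimension, but not on $N$ or $\nu$.

**Corollary 3.** *For wide networks with $N\nu^2\ge C\log^2N$,*

$$
\mathbb E|g^{\rm lin}|^2\le C,\qquad\mathbb E|\hat g-g^{\rm lin}|^2\le C\,\frac{\log^3N}{N\nu^2}.\tag{11}
$$

At fixed $\nu$, the total variance $\mathbb E|\hat g-\nabla J|^2$ is therefore bounded, and it differs from that of the linear rule by $O(N^{-1/2}\log^{3/2}N)$.

### B. Networks with slab noise only

The digit-classification model of Ref. [1] has redrawn synapses, ReLU units and $\nu=0$. In that case the other slabs on the same neuron can supply the noise. For $T_b=1$, define $\nu_e^t\ge0$ and $n_e^t$ by

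$$
(\nu_e^t)^2=\nu^2+\sum_{k\ne j}s_{ik}^t\Xi_{ik}(a_k^t)^2,\qquad \nu_e^tn_e^t=\nu n_i^t+\sum_{k\ne j}s_{ik}^t\sqrt{\Xi_{ik}}\,\zeta_{ik}^ta_k^t.
$$

Each is a row sum with one term removed, so the order of the cost is unchanged.

Fix a threshold $\kappa>0$, and let $\chi_e^t$ be the indicator of $\omega|a_j^t|\le\kappa\nu_e^t$. Use Eq. (6) with $(\nu_e^t,n_e^t)$ in place of $(\nu,n)$ and with $A=B=0$, setting it to zero when $a_j^t=0$. With the score $S_e^t=\nabla_\theta\log P_\theta(w_e^t)$, put

$$
\check g_e=\sum_t\big[\chi_e^t\,\delta_i^t\nabla_\theta\bar{\mathcal E}_e^t+(1-\chi_e^t)\,L\,S_e^t\big].\tag{12}
$$

**Theorem 4.** *Let $T_b=1$, $0<\pi_e<1$ and $\Xi_e>0$. Both $\nu=0$ and unbounded $\phi$ are allowed. Then $\mathbb E\check g_e=\nabla_{\theta_e}J$. With $p_t=\mathbb P(\chi_e^t=0)$ and absolute constants $c,C$, for $\kappa\le c$,*

$$
\|\check g_e-g_e^{\rm lin}\|_2\le\sum_t\Big[C(\kappa+p_t^{1/4})\,\omega\|\delta_i^ta_j^t\|_4+p_t^{1/4}\|LS_e^t\|_4\Big].\tag{13}
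$$

*If $\Xi_{ik}\le\omega^2$ for all $k$, then*

$$
p_t\le e^{-1/(4\kappa^2)}+\mathbb P\big(a_j^t\ne0,\ N_{\rm eff}<2/\kappa^2\big),\qquad N_{\rm eff}=\frac{\sum_{k\ne j}(1-\pi_{ik})\Xi_{ik}(a_k^t)^2}{\omega^2\max_k(a_k^t)^2}.
$$

*For the $\pi$ component, $\Xi_e=0$ is also allowed.*

A large effective fan-in $N_{\rm eff}$ now serves only to reduce the variance. The rule is unbiased whatever the fan-in.

### C. Noiseless networks

The hardest case has frozen synapses, no intrinsic noise and $\Xi=0$, so that all randomness is discrete. It is relevant because many slab variances collapse during training [1]. For smooth $\phi$, ordinary reparameterization of Eq. (2) already handles $m$ and $\sqrt\Xi$. We therefore consider only $\pi$ components in this subsection.

We inject a weak probe noise and extrapolate it away. Draw the weights and the Gaussians $n$ once. Let $L_v$, $\hat g(v)$ and $g^{\rm lin}(v)$ be computed from this draw at noise amplitude $v$. The objective is $J=\mathbb EL_0$. Fix an integer $K\ge1$ and a probe amplitude $\nu>0$. For $k=\pm1,\dots,\pm K$, set

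$$
c_k=(-1)^{k+1}\binom{2K}{K+k}\Big/\binom{2K}{K},\qquad D=L_0-\sum_kc_kL_{k\nu},
$$

and define

$$
\tilde g_e=\sum_kc_k\,\hat g_e(k\nu)+D\sum_b\left(\frac{1-s_{e,b}}{\pi_e}-\frac{s_{e,b}}{1-\pi_e}\right).\tag{14}
$$

**Theorem 5.** *(a) For every noiseless network, every $\nu>0$ and $0<\pi_e<1$, we have $\mathbb E\tilde g_e=\partial J/\partial\pi_e$.*

*(b) Suppose that the noiseless networks are wide and that all recurrent $\pi_e$ lie in $[\pi_*,1-\pi_*]$, where $\pi_*>0$. Suppose also that $\phi$ extends to a bounded holomorphic function on a strip around the real axis, as $\tanh$ does. Then, for $CN^{-1/2}\log N\le\nu\le cN^{-1/4}$,*

$$
\mathbb E|\tilde g-g^{\rm lin}(0)|^2\le C\left[\frac{\log^3N}{N\nu^2}+N^2(N\nu^4)^K\right],\tag{15}
$$

*where the constants also depend on $K$ and $\pi_*$. In particular, for $K\ge3$, $\nu^2=N^{-(K+3)/(2K+1)}$ and large $N$, the right side is at most $CN^{-(K-2)/(2K+1)}\log^3N$.*

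With $K=3$, seven forward and six backward passes give an unbiased estimate of all $N^2$ derivatives. Its total variance equals that of the straight-through rule up to $o(1)$.

The construction works because two scales are separated. Noise above $N^{-1/2}$ hides the flip of a single synapse, whereas the network responds analytically to noise up to $N^{-1/4}$.

### D. Learning time

Consider learning the recurrent $\pi$ on a closed convex set $\mathcal C\subset[\pi_*,1-\pi_*]^{N^2}$. At learning rate $\gamma$, stationarity is measured by the projected gradient

$$
\mathcal D(\pi)=\gamma^{-1}\big[\pi-{\rm Proj}_{\mathcal C}(\pi-\gamma\nabla_\pi J)\big].
$$

**Corollary 6.** *Suppose that the hypotheses of Corollary 3 with fixed $\nu$, or those of the last assertion of Theorem 5, hold uniformly on $\mathcal C$. There is a rate $\gamma$, independent of $N$, such that $I$ projected gradient steps, each averaging $P$ independent estimates, satisfy*

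$$
\frac1I\sum_{l=0}^{I-1}\mathbb E|\mathcal D(\pi^{(l)})|^2\le C\left(\frac1I+\frac1P\right).
$$

The bound concerns the true ensemble loss. It contains neither a bias floor nor a factor of $N$.

## IV. Mechanistic analysis of exact SaS learning

### A. What the approximate rules miss

Three solvable cases show that the biases removed above can be of order one. Each has one ReLU neuron with input synapses only, $h^0=0$, $\nu=\Xi=0$, a common spike probability $\pi$, and $L=\phi(h^T)^2$.

*Small fan-in.* Take $T=\alpha=1$ and one synapse with $m=1$ and $x=-1$. Then $u\in\{0,-1\}$, so $J\equiv0$. The Gaussian replacement puts mass on $u>0$. Its loss is positive for $0<\pi<1$ and vanishes at the endpoints, so its gradient is spurious.

*Frozen synapses.* Take $T=2$, $\alpha=1/2$ and $N$ synapses with $m_j^2=1/N$. All inputs equal $2$ at the first step and $-1$ at the second. With frozen weights the two contributions cancel, and $J\equiv0$. In gBPTT they fluctuate independently, so $h^T\sim\mathcal N(0,\pi(1-\pi)/2)$ and the loss is $\pi(1-\pi)/4$. The discrepancy is the same at every fan-in.

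*The linear rule.* Take $T=\alpha=1$, unit inputs, and $m_j=\pm N^{-1/2}$ with equally many of each sign. The current is symmetric, so $J=\pi(1-\pi)/2$ and $\sum_j\partial J/\partial\pi_j=(1-2\pi)/2$. The corresponding sum for Eq. (9) is $-\delta\sum_jm_j=0$ on every sample. Errors that are small at each synapse can thus add coherently, and here they cancel the entire force on the overall sparsity.

### B. Why loss evaluations are not enough

Consider a frozen network whose $M=N^2$ recurrent synapses all have $\pi=1/2$. Regard $L$ as a function of the masks $s$, with all other randomness averaged out. By Jensen's inequality, this averaging can only lower the second moments below.

A *loss-based rule with $q$ evaluations* has the form $g[L]=\sum_{l=1}^qL(s^l)\,v^l$, where the joint law of the masks $s^l$ and vectors $v^l$ does not depend on $L$. We call it *symmetric* if $\mathbb E|g[L]|^2$ is unchanged when the arguments of $L$ are permuted, or when some $s_e$ is replaced by $1-s_e$. This class contains REINFORCE, its leave-one-out version, ARM, DisARM and the bit-flip estimator [9–11]. The next bound is a version, valid for each individual loss, of the dimension factor familiar from zeroth-order optimization [19].

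**Proposition 7.** *If a symmetric loss-based rule is unbiased for every function of the masks, then for every $L$,*

$$
\mathbb E|g[L]-\nabla_\pi J|^2\ge(M/q-1)\,|\nabla_\pi J|^2.
$$

*Proof.* Put $\sigma_e=1-2s_e$ and $\sigma_U=\prod_{e\in U}\sigma_e$, and expand $L=\sum_U\hat L_U\sigma_U$. Then $\partial J/\partial\pi_e=2\hat L_{\{e\}}$. Averaging over all sign changes removes the cross terms, so symmetry gives

$$
\mathbb E|g[L]|^2=\sum_U\hat L_U^2\,\mathbb E|g[\sigma_U]|^2\ge\frac{\mathbb E\|\mathsf A\|_F^2}{M}\sum_e\hat L_{\{e\}}^2,
$$

where the matrix $\mathsf A$ has columns $g[\sigma_e]$. Its rank is at most $q$, and unbiasedness gives $\mathbb E\mathsf A=2\,{\rm Id}$. Hence $\mathbb E\|\mathsf A\|_F^2\ge\mathbb E({\rm tr}\,\mathsf A)^2/q\ge4M^2/q$. Thus $\mathbb E|g[L]|^2\ge(M/q)|\nabla_\pi J|^2$, and subtracting $|\nabla_\pi J|^2$ completes the proof. ∎

There are wide networks with $|\nabla_\pi J|\ge c$. Take $T=\alpha=1$, $\phi=\tanh$, $r_j^0=1/2$, $\Xi=0$, a fixed $\nu\ge0$ and no input. Let $\sqrt N\,m$ be a Sylvester–Hadamard matrix, and let all readout weights equal $N^{-1/2}$. Use the loss $\frac12(z-\hat y)^2$, with the target fixed at the current value of $\mathbb Ez-1$. Since $z$ is a normalized sum of independent bounded terms, $\mathbb EL^4$ is bounded, and

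$$
\partial_{\pi_e}J=\partial_{\pi_e}\mathbb Ez+\tfrac12\partial_{\pi_e}{\rm Var}\,z=\partial_{\pi_e}\mathbb Ez+O(N^{-3/2}).
$$

In every row but the first, $u_i$ is centered with bounded variance, so $|\partial_{\pi_e}\mathbb Ez|\ge c/N$. On this family our rules have bounded relative variance, while the rules of Proposition 7 need of order $N^2$ evaluations to achieve it.

## V. Conclusion

The Gaussian approximation in gBPTT can be dropped without changing the order of its cost. The backpropagated error at a given time does not involve the weights used up to that time, except through the neural path. A local reweighting of that path therefore converts an infinitesimal sensitivity into the exact effect of a finite synaptic change.

Unbiasedness holds at every width and horizon, but the variance guarantees are narrower. Theorem 2 requires $T_b\omega^2R^2\lesssim\nu^2$. The constants for wide networks may grow exponentially with $T$, as BPTT errors themselves can. For frozen noiseless ReLU networks we prove unbiasedness but no variance bound. The eligibility factors are evaluated entrywise, so they will be slower in practice than a matrix product. We have run no simulations, and the performance on specific tasks remains to be measured.

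## Appendix A: Derivation of the learning rule

We complete the proof of Theorem 1. Every $d$-derivative of the integrand in Eq. (5) equals $e^{dA_\lambda-d^2B_\lambda/2}$ times a polynomial in $(d,a,A_\lambda,B_\lambda)$. The exponential is the density of the hybrid law. Under that law, these variables and $\delta^t$ are bounded by a polynomial in $d$, the weights and the driving noise. Hence, for every $l\ge0$, $\mathbb E_n|\delta_i^t\,\partial_d^l\mathcal E_e^t(d)|$ is polynomially bounded in $d$ and the weights.

This justifies Fubini's theorem in the proof of Eq. (7). Integrating successive derivatives over intervals also shows that $Q$ is smooth, with

$$
Q^{(l)}(w+d)=\mathbb E_n\sum_{t\in b}\delta_i^t\,\partial_d^l\mathcal E_e^t(d),\qquad l\ge1.\tag{A1}
$$

Let $y=m+\sqrt\Xi\,\zeta'$, where $\zeta'$ is a fresh standard Gaussian. For smooth $f$ whose derivatives grow at most exponentially, Gaussian integration by parts gives

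$$
\nabla_\theta\int f\,{\rm d}P_\theta=\Big((1-\pi)\,\mathbb Ef'(y),\ \ f(0)-\mathbb Ef(y),\ \ \tfrac{1-\pi}2\,\mathbb Ef''(y)\Big).\tag{A2}
$$

By continuity, this includes $\Xi=0$. The right side vanishes for constant $f$. Apply it to $f=Q$ and to $f(y)=\mathcal E_e^t(y-w)$. Equations (7) and (A1) yield

$$
\mathbb E_n\sum_{t\in b}\delta_i^t\nabla_\theta\bar{\mathcal E}_e^t=\nabla_\theta\int Q\,{\rm d}P_\theta.
$$

The function $Q$ does not depend on $w$. Averaging over the remaining weights therefore gives the derivative of $J$ with respect to the copy of $\theta_e$ used in block $b$. The derivatives of $Q$ are integrals of $L$ against derivatives of the Gaussian path density, so they are continuous in the other weights. The block derivatives of $J$ are thus continuous, and the chain rule sums them to Eq. (8). ∎

## Appendix B: Derivation of the variance bounds

### 1. Proof of Theorem 2

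Put $X=\omega A_\lambda$ and $Y=\omega^2B_\lambda\le\kappa^2$. Equation (5) becomes

$$
\mathcal E_e^t(\omega\xi)=\omega a\Big[\xi+\int_0^1G_\lambda(\xi)\,{\rm d}\lambda\Big],\qquad G_\lambda=\xi\,(e^{\psi}-1),\qquad\psi=\xi X-\tfrac12\xi^2Y.
$$

Apply Eq. (A2) in dimensionless coordinates. The term $\xi$ gives Eq. (9). The remainder $\varepsilon_e^t$ consists of averages over $\lambda$ and $\zeta'$ of $G_\lambda$, $G_\lambda'$ and $G_\lambda''$, with coefficients at most one in modulus. They are evaluated at $\xi=-w/\omega$ or $\xi=(y-w)/\omega$. In both cases $|\xi|\le1+|\zeta|+|\zeta'|$.

Given the weights, $X$ is a sum of standard Gaussians with predictable coefficients whose squares add up to $Y\le\kappa^2$. The exponential martingale gives $\mathbb Ee^{\beta X}\le e^{\beta^2\kappa^2/2}$ for all real $\beta$. Therefore $H=1+|\xi|+|X|/\kappa$ is sub-Gaussian with an absolute constant.

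We may assume $\kappa\le1$. Then $|\psi|\le\kappa H^2$, $|\psi'|\le\kappa H$ and $|\psi''|\le\kappa$. Since

$$
G_\lambda'=e^\psi-1+\xi\psi'e^\psi,\qquad G_\lambda''=\big(2\psi'+\xi(\psi')^2+\xi\psi''\big)e^\psi,
$$

all three functions are bounded in modulus by $4\kappa H^3e^{\kappa H^2}$. Sub-Gaussianity gives $\|H^3\|_{2p}\le Cp^{3/2}$, and $\|e^{\kappa H^2}\|_{2p}\le2$ for $p\kappa\le c$. The inequalities of Hölder and Jensen now give Eq. (10).

For unbounded activity, clip $a_j$ to $[-R,R]$ in the definitions of $X$ and $Y$. This preserves predictability and changes nothing on the stated event. ∎

### 2. Proof of Corollary 3

Let $\Omega=1+\max_t(\|W^t_{\rm rec}\|_{\rm op}+\|V^t\|_{\rm op})$ and $\Gamma=1+\sqrt L$.

We use the following bound [20, Theorem 4.4.5]. If an $n_1\times n_2$ matrix has independent centered entries of sub-Gaussian norm at most $\omega'$, then its operator norm is at most $C\omega'(\sqrt{n_1}+\sqrt{n_2}+x)$ with probability at least $1-2e^{-x^2}$. The means of $W_{\rm rec}$ and $V$ have bounded norm. Hence every fixed moment of $\Omega$ is bounded, and $\mathbb P(\Omega>C_1)\le Ce^{-N}$ for some constant $C_1$.

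Both losses satisfy $|\nabla\ell_t|\le C\Gamma$, and $\|\Gamma\|_8\le C$. Equation (3) gives $|\delta^t|\le C\Gamma\Omega^T$, so $\|\delta^t\|_4\le C$. Since $N\omega^2=C_0$ and the rates are bounded, Eqs. (9) and (10) give

$$
|g^{\rm lin}|\le C\sum_t|\delta^t|,\qquad|\hat g-g^{\rm lin}|\le C\varepsilon_*\sum_t|\delta^t|,\qquad\varepsilon_*=\max_{e,t}|\varepsilon_e^t|.\tag{B1}
$$

Theorem 2 with $p=\max(16,\log N)$ yields

$$
\|\varepsilon_*\|_{16}\le(N^2T)^{1/p}\,Cp^{3/2}\kappa\le C\,\frac{\log^{3/2}N}{\sqrt N\,|\nu|}.\tag{B2}
$$

Hölder's inequality completes the proof. ∎

### 3. Proof of Theorem 4

Fix $t$, and condition on everything except $n_i^t$ and the $\zeta_{ik}^t$ with $k\ne j$. This fixes $a^t$, $\nu_e^t$ and $\chi_e^t$. Since $W^t$ is used at no other step, $L$ is now a locally Lipschitz function of $u_i^t$ alone, with derivative $\delta_i^t$ almost everywhere.

If $a_j^t=0$, the weight $w_e^t$ has no effect. Otherwise $\chi_e^t=1$ forces $\nu_e^t>0$, and

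$$
u_i^t=\text{const}+w_e^ta_j^t+\nu_e^tn_e^t,\qquad n_e^t\sim\mathcal N(0,1).
$$

The one-step case of the proof of Theorem 1 applies. The integrability bounds of Appendix A persist, because $|a_j^t|/\nu_e^t\le\kappa/\omega$.

The indicator $\chi_e^t$ does not depend on $w_e^t$. Hence the two terms of Eq. (12) are unbiased for the derivatives of $\mathbb E[\chi_e^tL]$ and $\mathbb E[(1-\chi_e^t)L]$ with respect to the step-$t$ copy of $\theta_e$. Summing over $t$ proves unbiasedness.

On $\chi_e^t=1$ we have $|X|\le\kappa|n_e^t|$ and $Y\le\kappa^2$, so Section B.1 applies with $p=4$. On the complement, use $\|(1-\chi_e^t)F\|_2\le p_t^{1/4}\|F\|_4$ for both the linear term and the score term. This gives Eq. (13).

Finally, given $a^t$, the quantity $(\nu_e^t)^2-\nu^2$ is a sum of independent terms in $[0,\beta]$, where $\beta=\omega^2\max_k(a_k^t)^2$. Its mean is $\beta N_{\rm eff}$. By Chernoff's inequality, it falls below half its mean with probability at most $e^{-N_{\rm eff}/8}$. If it does not, and $N_{\rm eff}\ge2/\kappa^2$, then $\chi_e^t=1$. ∎

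### 4. Proof of Theorem 5

By Theorem 1, the first term of Eq. (14) has mean $\partial_{\pi_e}\sum_kc_k\mathbb EL_{k\nu}$. By the score identity, the second has mean $\partial_{\pi_e}\mathbb ED$. Their sum is $\partial_{\pi_e}\mathbb EL_0$, which proves (a). We prove (b) in four steps.

*A good event.* Let $h^t$ and $z^t$ denote the noiseless trajectory. Its linear response to the probe is given by $y^0=0$ and

$$
y^t=(1-\alpha)y^{t-1}+\alpha\big[W^t_{\rm rec}(\phi'(h^{t-1})\odot y^{t-1})+n^t\big].
$$

Condition on weights with $\Omega\le C_1$. Then $y^t$ is a linear function of $n$ with bounded operator norm. Its coordinates have bounded variance, so its $\ell^4$ norm satisfies $\mathbb E|y^t|_4\le CN^{1/4}$. The vector $V^t(\phi'(h^t)\odot y^t)$ is a centered Gaussian of fixed dimension and bounded covariance. Gaussian concentration for Lipschitz functions shows that the event

$$
\mathcal G=\big\{\Omega\le C_1,\quad|y^t|_4\le C_2N^{1/4},\quad|V^t(\phi'(h^t)\odot y^t)|\le N^{1/4}\ \text{ for all }t\big\}
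$$

has probability at least $1-Ce^{-c\sqrt N}$, for a suitable $C_2$.

*Analyticity up to radius $N^{-1/4}$.* By Cauchy's estimates, $\phi$, $\phi'$ and $\phi''$ are bounded on some strip $|{\rm Im}\,h|\le c_0$. Work on $\mathcal G$, take complex $|v|\le\rho=c_1N^{-1/4}$, and write $h^t(v)=h^t+vy^t+\eta^t(v)$. We claim that, for small $c_1$, the function $\eta^t$ is holomorphic and

$$
|\eta^t(v)|\le C^{(t)}|v|^2\sqrt N,\tag{B3}
$$

with constants $C^{(t)}$ that do not depend on $c_1$.

This holds for $\eta^0=0$. Suppose it holds at step $t$. Then $|vy_i^t|+|\eta_i^t|\le C_2c_1+C^{(t)}c_1^2\le c_0$ for small $c_1$, so $h^t(v)$ lies in the strip. The vector

$$
f^t=\phi(h^t(v))-\phi(h^t)-v\,\phi'(h^t)\odot y^t
$$

obeys $|f_i^t|\le C|\eta_i^t|+C|v|^2(y_i^t)^2$. Hence $|f^t|\le C|\eta^t|+C|v|^2|y^t|_4^2\le C|v|^2\sqrt N$. The recursion $\eta^{t+1}=(1-\alpha)\eta^t+\alpha W_{\rm rec}^{t+1}f^t$ closes the induction.

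Reducing $c_1$ if necessary, we also obtain

$$
|z^t(v)-z^t|=\big|vV^t(\phi'(h^t)\odot y^t)+V^tf^t\big|\le c_1+Cc_1^2\le\tfrac12.
$$

On the complex ball of radius $1/2$ about $z^t$, the loss $\ell_t$ is holomorphic with gradient at most $C\Gamma$. For squared error this is immediate. For cross entropy it follows from ${\rm Re}\,e^{z+z'}\ge e^{z-1/2}\cos(1/2)$, valid for real $z$ and $|z'|\le1/2$. By Eq. (3) and the first bound in Eq. (B1), both $L_v-L_0$ and $g^{\rm lin}(v)$ are holomorphic and bounded by $C\Gamma$ on $|v|\le\rho$.

*Extrapolation.* The $2K$-th central difference of a polynomial $F$ of degree below $2K$ vanishes. Equivalently, $\sum_kc_kF(k\nu)=F(0)$, and in particular $\sum_kc_k=1$. For $K\nu\le\rho/2$, Cauchy's bound on the Taylor remainder therefore gives, on $\mathcal G$,

$$
|D|+\Big|\sum_kc_kg^{\rm lin}(k\nu)-g^{\rm lin}(0)\Big|\le C\Gamma(\nu/\rho)^{2K}\le C\Gamma(N\nu^4)^{K/2}.\tag{B4}
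$$

Let $\mathbf S$ be the vector of score sums in Eq. (14), so that $|\mathbf S|\le NT/\pi_*$. We have

$$
\tilde g-g^{\rm lin}(0)=\sum_kc_k\big[\hat g(k\nu)-g^{\rm lin}(k\nu)\big]+\Big[\sum_kc_kg^{\rm lin}(k\nu)-g^{\rm lin}(0)\Big]+D\,\mathbf S.\tag{B5}
$$

On $\mathcal G$ we have $|\delta^t(k\nu)|\le C\Gamma$, so Eqs. (B1) and (B2) bound the mean square of the first term by $C\log^3N/(N\nu^2)$. Equation (B4) bounds the mean squares of the other two by $CN^2(N\nu^4)^K$.

*The complement of $\mathcal G$.* For real $v$, boundedness of $\phi$ gives $|z^t(v)-z^t|\le C\Omega\sqrt N$. Thus $|L_v-L_0|\le CN\Gamma\Omega^2$ and $|\delta^t(v)|\le C\sqrt N\,\Gamma\Omega^{T+1}$. By Eqs. (B1) and (B2) and Hölder's inequality, the vector (B5) has $L^4$ norm at most $CN^2$. The complement therefore contributes at most $CN^4\,\mathbb P(\mathcal G^c)^{1/2}$ to the mean square. This is absorbed by the first term of Eq. (15).

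Finally, for the stated choice of $\nu$, both $1/(N\nu^2)$ and $N^2(N\nu^4)^K$ equal $N^{-(K-2)/(2K+1)}$. ∎

### 5. Proof of Corollary 6

Give each block its own copy of $\pi$. The ensemble loss is then affine in each variable separately. Its mixed second derivatives are $\mathbb E[LSS']$, where $S$ and $S'$ are the scores of two distinct masks. These products are orthogonal for distinct pairs, and have second moments at most $4/\pi_*^2$. Bessel's inequality bounds the Frobenius norm of the Hessian by $C\|L\|_2/\pi_*$. Identifying the copies multiplies the operator norm by at most $T$. Hence $\nabla_\pi J$ is $\beta$-Lipschitz on $\mathcal C$, with $\beta$ independent of $N$.

The rest is the standard argument [21]. Take $\gamma=1/(2\beta)$. Let $g$ be the batch estimate, $\pi^+={\rm Proj}_{\mathcal C}(\pi-\gamma g)$ and $\hat{\mathcal D}=(\pi-\pi^+)/\gamma$. The projection satisfies $\langle g,\hat{\mathcal D}\rangle\ge|\hat{\mathcal D}|^2$ and $|\hat{\mathcal D}-\mathcal D|\le|g-\nabla_\pi J|$. Smoothness then gives

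$$
J(\pi^+)\le J(\pi)-\tfrac\gamma4|\hat{\mathcal D}|^2+\tfrac\gamma2|g-\nabla_\pi J|^2.
$$

Unbiasedness and Eq. (11) or (15) give $\mathbb E|g-\nabla_\pi J|^2\le C/P$. Here we use that the bound on $\mathbb E|g^{\rm lin}|^2$ in Section B.2 does not need noise. Summing over the steps and using $0\le J\le C$ proves the claim. ∎

## Appendix C: Algorithms

**Algorithm 1: exact gBPTT with intrinsic noise**

1. Draw the weights and the noise, and run Eq. (1).
2. Compute $\delta^T,\dots,\delta^1$ from Eq. (3).
3. Sweep forward in time, resetting $A=B=0$ at the start of each block. At each input or recurrent synapse, add $\delta_i^t\nabla_\theta\bar{\mathcal E}_e^t$ to $\hat g_e$, using Eq. (6). Then increase $A$ by $a_j^tn_i^t/\nu$ and $B$ by $(a_j^t/\nu)^2$.
4. For each readout synapse and block, apply Eq. (A2), with one fresh $\zeta'$, to the sampled loss as a function of that weight.

**Algorithm 2: exact spike gradients without noise**

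1. Draw the weights and one probe $n$. Set $K=3$ and $\nu=N^{-3/7}$.
2. Run the network at amplitudes $0,\pm\nu,\pm2\nu,\pm3\nu$, with the same draw.
3. Apply steps 2 and 3 of Algorithm 1 to the six noisy runs.
4. Return Eq. (14).
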